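\documentclass[a4paper,11pt]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathrsfs}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\U}{\mathscr U}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\End}{End}

\title[The commutator theorem for continuous regular rings]
{A short proof of the commutator theorem for continuous regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E50; Secondary 16S32, 46L10, 47B47}
\keywords{Continuous regular ring, commutator, rank metric, Weyl algebra}

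\begin{document}
\begin{abstract}
Thom and Wang proved that all elements of a continuous regular ring
without nonzero abelian idempotents are additive commutators. We give
a shorter proof. The identity is treated by cutting a square of
monomials in the Weyl algebra into four smaller squares. An arbitrary
element is then treated as a $3\times3$ block matrix, using geometric
series. The same squares give an embedding of the Weyl division ring
in every characteristic.
\end{abstract}
\maketitle

\section{Introduction}

The Heisenberg relation $[A,B]=AB-BA=1$ has no solution in complex
matrices or in bounded Hilbert space operators. Kadison and Liu
\cite{KL} asked whether it has one in the algebra $\U(\M)$ of operators
affiliated with a type $\mathrm{II}_1$ von Neumann algebra $\M$.
Kadison, Liu and Thom \cite{KLT} wrote the identity of $\U(\M)$ as a
sum of two commutators. Thom and Wang \cite{TW} answered the question
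by showing that one commutator suffices, for every element of $\U(\M)$.

Their theorem is ring-theoretic. A unital ring $R$ is \emph{regular}
if $a\in aRa$ for all $a\in R$. It is \emph{continuous} if, in
addition, its lattice $\mathcal L(R)$ of principal right ideals is
complete, finite meets distribute over directed joins, and finite joins
distribute over filtered meets. An idempotent $e$ is \emph{abelian} if
the ring $eRe$ has only central idempotents. The following statement
is the main theorem of \cite{TW}; its application to $\U(\M)$ is
explained in \cite[Section~6]{TW}.

\begin{maintheorem}[Thom--Wang]\label{thm:main}
Let $R$ be a continuous regular ring with no nonzero abelian
idempotents. For every $a\in R$ there are $A,B\in R$ with $a=[A,B]$.
\end{maintheorem}

The purpose of this paper is to give a simpler proof. As a by-product
we obtain the following result, which is proved in \cite{TW} for fields
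of characteristic zero. Write
$A_1(\K)=\K\langle x,y\rangle/(xy-yx-1)$ for the first Weyl algebra.

\begin{maincorollary}\label{cor:division}
Suppose that the ring $R$ in Theorem~\ref{thm:main} is a nonzero
algebra over a field $\K$. Then the quotient division ring of
$A_1(\K)$ is isomorphic to a unital $\K$-subalgebra of $R$.
\end{maincorollary}

We keep the outline of \cite{TW}: solve $[P,Q]=1$ by a limit of integer
matrices, use maximality to reach a corner where $a$ has central
compression, and solve linear equations for the off-diagonal blocks.
We carry out these steps differently.

Section~\ref{sec:identity} treats the identity. Thom and Wang truncate
the action of the Weyl algebra on polynomials, compare successive
truncations by the Chinese remainder theorem, and compute the errors.
We let the Weyl algebra act on itself. The span of the monomials
$x^iy^j$ with $i,j<2n$ is the direct sum of four right translates of the
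span with $i,j<n$. Left and right multiplications commute, so there are
no error terms to compute. This is an exact instance of the tiling
method used by Elek \cite{Elek} for amenable group algebras; see
Bachner \cite{Bachner} for linear tilings of amenable algebras.

The main simplification is in Section~\ref{sec:commutators}. The proof
in \cite{TW} takes a maximal family of corners with zero compression.
It makes this family countable by a transfinite refinement in the
Boolean algebra of central idempotents and by gluing central pieces.
It then separates the corners by an infinite sequence of comaximal
polynomials and assembles an infinite block matrix. None of these steps
is needed here. We choose a \emph{single} right ideal $U$, maximal such
that $(u,u')\mapsto u+au'$ is injective on $U\oplus U$. This gives
\begin{equation}\label{eq:shape}
 a=\begin{pmatrix}0&*&*\\1&d&*\\0&*&c\end{pmatrix},
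 \qquad c\text{ central in its corner}.
\end{equation}
A geometric series writes $d$ as a sum of two commutators, and an
elementary conjugation moves one of them to the first diagonal entry.
All three diagonal entries are then commutators, and geometric series
supply the six remaining entries.

The last devices have counterparts in operator algebras. Our
two-commutator lemma combines repeated halving, as in \cite{FdH,KLT},
with a series used by Pop \cite{Pop} for $C^*$-algebras without tracial
states. The conjugation appears, for $C^*$-algebras, in Cui and Ma
\cite[Lemma~2.5]{CM}. Passing from the diagonal entries to the whole
matrix is the analogue of Marcoux's application
\cite[Lemma~2.2]{Marcoux} of Rosenblum's theorem \cite{Rosenblum}.
We prove all the versions that we use.

\section{Continuous rings and the rank metric}\label{sec:background}

From now on $R$ is a nonzero ring as in Theorem~\ref{thm:main}.
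Idempotents $e,f$ are \emph{equivalent} if $eR\cong fR$, that is, if
$e=wv$ and $f=vw$ for some $v\in fRe$ and $w\in eRf$. A submodule is
\emph{essential} if no nonzero submodule intersects it trivially.
We use three standard facts; see \cite{Utumi},
\cite[Chapters~1, 10, 11 and~13]{Goodearl}, \cite[Section~5-3]{GW} and
\cite{Wehrung}. They are part of the background that is also assumed
in \cite[Section~2]{TW}.

\begin{enumerate}
\item[(F1)] The ring $R$ is right self-injective. Finitely generated
right ideals are direct summands, intersections of principal right
ideals are principal, and every right ideal is essential in a
principal one.
\item[(F2)] There are a compact space $\Omega$ and a dimension function
$\Delta:\mathcal L(R)\to C(\Omega,[0,1])$ with $\Delta(R)=1$. It
vanishes only at $0$, is invariant under isomorphism, is additive on
direct sums, and takes intersections of decreasing sequences to infima
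in $C(\Omega,[0,1])$.
\item[(F3)] Every idempotent can be \emph{halved}, that is, written as
a sum of two equivalent orthogonal idempotents.
\end{enumerate}

Put $\|a\|=\max_\Omega\Delta(aR)\in[0,1]$. By (F2), each half of an
idempotent $e$ has norm $\|e\|/2$, and
\begin{equation}\label{eq:norm}
 \|a+b\|\leq\|a\|+\|b\|,\qquad \|ab\|\leq\min\{\|a\|,\|b\|\}.
\end{equation}
Thus $\|a-b\|$ is a metric for which the ring operations are
continuous. A \emph{corner} is a ring $S=eRe$, where $e$ is an
idempotent, possibly zero. We give it the metric of $R$, and we write
$1$ for $e$ while working inside $S$.

The next two lemmas are routine. For the first, compare
\cite{GoodearlMetric} and \cite[Lemma~2.1]{TW}, whose argument we follow.

\begin{lemma}\label{lem:complete}
Every corner $S$ is complete, and a limit of units of $S$ is a unit
of $S$.
\end{lemma}

\begin{proof}
Corners are closed in $R$. For completeness it therefore suffices to
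find a limit in $R$ of a sequence with $\|a_{k+1}-a_k\|\leq2^{-k}$.
By (F2) we have $\Delta(\ann_r b)=1-\Delta(bR)$ for $b\in R$, and
$\Delta(I\cap J)\geq\Delta(I)+\Delta(J)-1$ for $I,J\in\mathcal L(R)$.
Hence the increasing right ideals
$I_n=\bigcap_{k\geq n}\ann_r(a_{k+1}-a_k)$ satisfy
$\Delta(I_n)\geq1-2^{1-n}$. The maps $I_n\to R$, $r\mapsto a_nr$, extend
one another, so self-injectivity provides $a\in R$ with $(a-a_n)I_n=0$
for all $n$. Then $\|a-a_n\|\leq2^{1-n}$.

If units $u_n$ of $S$ converge to $u$, their inverses form a Cauchy
sequence, because $u_n^{-1}-u_m^{-1}=u_n^{-1}(u_m-u_n)u_m^{-1}$.
Its limit is an inverse of $u$.
\end{proof}

\begin{lemma}\label{lem:tower}
For every corner $S$ there are unital homomorphisms
$\pi_m:M_m(\Z)\to S$, $m=1,2,4,\ldots$, with
$\pi_{2m}(\diag(T,T))=\pi_m(T)$. If $T$ factors through $\Z^r$, then
$\|\pi_m(T)\|\leq r/m$.
\end{lemma}

\begin{proof}
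Suppose that $\pi_m$ is given by matrix units $e_{ij}$. Halving
$e_{11}$ gives $2\times2$ matrix units $f_{\alpha\beta}$ with
$f_{11}+f_{22}=e_{11}$, and the elements $e_{i1}f_{\alpha\beta}e_{1j}$
define $\pi_{2m}$. By induction $\|e_{11}\|\leq1/m$. A matrix that
factors through $\Z^r$ is a sum of $r$ products of a column and a row.
Each such product has the form $T'E_{11}T''$, so \eqref{eq:norm} gives
the estimate.
\end{proof}

\section{An identity commutator}\label{sec:identity}

The ring $W=\Z\langle x,y\rangle/(xy-yx-1)$ is an Ore extension of
$\Z[x]$, so the monomials $x^iy^j$ form a $\Z$-basis of $W$; see
\cite[Section~1.2]{MR}. Repeated use of $yx^k=x^ky-kx^{k-1}$ gives
\begin{equation}\label{eq:leading}
 x^iy^j\cdot x^ky^l\ \in\ x^{i+k}y^{j+l}
   +\sum_{s=1}^{\min(j,k)}\Z\,x^{i+k-s}y^{j+l-s}.
\end{equation}
For $n\geq0$, let $F_n$ be the span of the $n^2$ monomials $x^iy^j$
with $0\leq i,j<n$. Both $xF_n$ and $yF_n$ lie in $F_{n+1}$.

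\begin{lemma}\label{lem:tiling}
For $n\geq1$, the map
\[
 \mu_n:F_n^{\oplus4}\longrightarrow F_{2n},\qquad
 (w_1,w_2,w_3,w_4)\longmapsto w_1+w_2x^n+w_3y^n+w_4x^ny^n,
\]
is an isomorphism of abelian groups. It sends $F_{n-1}^{\oplus4}$ into
$F_{2n-1}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:leading} with $i,j<n$ and $k,l\in\{0,n\}$. All terms
lie in $F_{2n}$, and they lie in $F_{2n-1}$ if $i,j<n-1$. Every monomial
of $F_{2n}$ occurs exactly once as the leading term $x^{i+k}y^{j+l}$.
Ordering by total degree makes the matrix of $\mu_n$ unitriangular.
\end{proof}

\begin{theorem}\label{thm:identity}
Every corner $S$ contains elements $P,Q$ such that $[P,Q]=1$ and both
$P$ and $P-1$ are units of $S$.
\end{theorem}

\begin{proof}
Let $n$ run through the powers of $2$. Start with the basis $\{1\}$ of
$F_1$, and give $F_{2n}$ the image under $\mu_n$ of four copies of the
basis of $F_n$. These bases identify $\End(F_n)$ with $M_{n^2}(\Z)$,
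and $\sigma_n=\pi_{n^2}:\End(F_n)\to S$ satisfies
$\sigma_{2n}(\mu_nT^{\oplus4}\mu_n^{-1})=\sigma_n(T)$.

For $n\geq2$, choose $X_n,Y_n\in\End(F_n)$ that agree on $F_{n-1}$ with
left multiplication by $x$ and $y$, respectively. Any such $Y_n$ will
do. For $X_n$ take left multiplication by $x$, followed by replacing
each $x^ny^j$ with $(x-1)y^j$. On each summand $\Z[x]_{<n}\,y^j$ this is
multiplication by $x$ modulo $x^n-x+1$. Hence $X_n-X_n^n=1$. Since
$x(x-1)$ divides $x-x^n$, both $X_n$ and $X_n-1$ are invertible.

Put $P_n=\sigma_n(X_n)$ and $Q_n=\sigma_n(Y_n)$. Left and right
multiplications in $W$ commute, so Lemma~\ref{lem:tiling} gives
\[
 X_{2n}\mu_n=\mu_nX_n^{\oplus4}\quad\text{and}\quad
 Y_{2n}\mu_n=\mu_nY_n^{\oplus4}\qquad\text{on }F_{n-1}^{\oplus4}.
\]
Moreover, $[X_n,Y_n]=1$ on $F_{n-2}$. The groups
$(F_n/F_{n-1})^{\oplus4}$ and $F_n/F_{n-2}$ are free of ranks at most
$8n$ and $4n$. By Lemma~\ref{lem:tower},
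\[
 \|P_{2n}-P_n\|\leq\frac2n,\qquad \|Q_{2n}-Q_n\|\leq\frac2n,\qquad
 \|[P_n,Q_n]-1\|\leq\frac4n.
\]
These bounds are summable over the powers of $2$. By
Lemma~\ref{lem:complete}, the limits $P=\lim P_n$ and $Q=\lim Q_n$
exist and have the required properties.
\end{proof}

\section{Every element is a commutator}\label{sec:commutators}

The first lemma produces the block form \eqref{eq:shape}, and the
second deals with its middle entry.

\begin{lemma}\label{lem:blocks}
For every $a\in R$ there are orthogonal idempotents $e_1,e_2,e_3$ with
sum $1$ such that left multiplication by $a$ maps $e_1R$ isomorphically
onto $e_2R$, and $e_3ae_3$ is central in $e_3Re_3$.
\end{lemma}

\begin{proof}
Call a right ideal $U$ \emph{admissible} if the homomorphism
$U\oplus U\to R$, $(u,u')\mapsto u+au'$, is injective. Zorn's lemma
gives a maximal admissible $U$. By (F1) it is essential in a principal
right ideal $U'$. Then $U\oplus U$ is essential in $U'\oplus U'$, so
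$U'$ is admissible and $U=U'$. Thus $U\oplus aU$ is finitely generated,
hence a direct summand of $R$. Choose orthogonal idempotents with sum
$1$ such that $e_1R=U$ and $e_2R=aU$. Put $S=e_3Re_3$ and $c=e_3ae_3$.

Let $p\in S$ be an idempotent, and put $q=e_3-p$ and $b=qap=qcp$. We
claim that $b=0$. Choose $b'\in R$ with $bb'b=b$, and let $V=pb'bR$.
Since $b\cdot pb'b=b$, left multiplication by $b$ maps $V$ bijectively
onto $bR$. Suppose that
\[
 (u+v)+a(u'+v')=0,\qquad u,u'\in U,\quad v,v'\in V.
\]
The idempotent $q$ annihilates $U$, $aU$ and $V$, so $0=qav'=bv'$ and
$v'=0$. Multiplying by $e_3$ now gives $v=0$, and then $u=u'=0$.
Hence $U+V$ is admissible. By maximality $V\subseteq U\cap e_3R=0$,
which proves the claim.

Exchanging $p$ and $q$ gives $pcq=0$ as well. Thus $c$ commutes with
all idempotents of $S$. Now take $p,q$ to be halves of $e_3$. Then $S$
is a $2\times2$ matrix ring, and it is generated by $pSq\cup qSp$.
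Every $z$ in this set is the difference of the idempotents $p+z$ and
$p$. So $c$ is central in $S$.
\end{proof}

The use of $b'$ and the centrality test in this proof are adapted from
\cite[Lemma~4.1]{TW}.

\begin{lemma}\label{lem:two}
Every corner $S$ contains elements $t_1,t_2$ such that
$\|t_i^k\|\leq2^{-k}$ for all $k\geq1$, and every $d\in S$ has the form
$[t_1,y_1]+[t_2,y_2]$ with $y_1,y_2\in S$.
\end{lemma}

\begin{proof}
Put $q_0=1$ and halve repeatedly: $q_{k-1}=p_k+q_k$. The $p_k$ are
orthogonal, $\|p_k\|=\|q_k\|\leq2^{-k}$, and $q_k=\sum_{j>k}p_j$. For
$k\geq1$ we have $p_kS\cong q_kS\cong p_{k+1}S\oplus p_{k+1}S$. The
components of this isomorphism and of its inverse are elements
\[
 t_{1k},t_{2k}\in p_{k+1}Sp_k,\qquad s_{1k},s_{2k}\in p_kSp_{k+1},
 \qquad s_{1k}t_{1k}+s_{2k}t_{2k}=p_k.
\]
The series $t_i=\sum_kt_{ik}$ and $s_i=\sum_ks_{ik}$ converge, and
\[
 s_1t_1+s_2t_2=1,\qquad t_iq_kS\subseteq q_{k+1}S\quad(k\geq0).
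\]
Define $\Phi(z)=t_1zs_1+t_2zs_2$. Then $t_i^k$ and $\Phi^k(d)$ lie in
$q_kS$, so their norms are at most $2^{-k}$. Therefore
$z=\sum_{k\geq0}\Phi^k(d)$ exists, and
\[
 d=z-\Phi(z)=\sum_{i=1}^2(zs_it_i-t_izs_i)
  =[t_1,-zs_1]+[t_2,-zs_2].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $e_1,e_2,e_3$ from Lemma~\ref{lem:blocks}; some of them may be
zero. Put $c=e_3ae_3$ and $v=ae_1\in e_2Re_1$. There is $w\in e_1Re_2$
with $wv=e_1$ and $vw=e_2$. Put $d=wav$, so that $e_2ae_2=vdw$.
Lemma~\ref{lem:two} in $e_1Re_1$ gives $d=[t_1,y_1]+[t_2,y_2]$, and
Theorem~\ref{thm:identity} in $e_3Re_3$ gives $P,Q$ with $[P,Q]=e_3$.

Let $h=[t_1,y_1]$. Since $(hw)^2=0$, the element $b=(1+hw)a(1-hw)$ is
conjugate to $a$. It suffices to write $b$ as a commutator. Its blocks
$b_{ij}=e_ibe_j$ satisfy
\[
 b_{11}=(e_1+hw)v=h,\qquad b_{22}=e_2a(e_2-hw)=v(d-h)w,\qquad b_{33}=c.
\]
As $c$ is central in $e_3Re_3$, we get $b_{ii}=[A_i,B_{ii}]$ with
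\[
 (A_1,B_{11})=(t_1,y_1),\qquad (A_2,B_{22})=(e_2+vt_2w,\,vy_2w),\qquad
 (A_3,B_{33})=(P,cQ).
\]

For $i\ne j$ we look for $B_{ij}\in e_iRe_j$ such that
\begin{equation}\label{eq:offdiagonal}
 A_iB_{ij}-B_{ij}A_j=b_{ij}.
\end{equation}
If $\{i,j\}=\{2,3\}$, replace the coefficients $A_2,A_3$ by
$A_2-e_2,A_3-e_3$, which does not change the equation. The two
coefficients are then, up to order, one of the pairs
\[
 (t,u)=(t_1,\,e_2+vt_2w),\qquad(t_1,\,P),\qquad(vt_2w,\,P-e_3).
\]
In each case $\|t^k\|\leq2^{-k}$ and $u$ is a unit of its corner; for
$e_2+vt_2w$ the inverse is a geometric series. Thus
\eqref{eq:offdiagonal} reads $uB_{ij}-B_{ij}t=b_{ij}$ or
$tB_{ij}-B_{ij}u=b_{ij}$. It is solved, respectively, by
\[
 B_{ij}=\sum_{k\geq0}u^{-k-1}b_{ij}t^k\qquad\text{or}\qquad
 B_{ij}=-\sum_{k\geq0}t^kb_{ij}u^{-k-1}.
\]
Indeed, both series converge by \eqref{eq:norm} and telescope when
substituted. With $A=A_1+A_2+A_3$ and $B=\sum_{i,j}B_{ij}$, we obtain
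$[A,B]=b$.
\end{proof}

\section{The Weyl division ring in every characteristic}\label{sec:weyl}

For any field $\K$, the algebra $A_1(\K)=\K\otimes W$ is a Noetherian
domain, and its quotient division ring is its Ore localization
\cite[Theorems~1.2.9 and~2.1.15]{MR}. As in \cite[Section~5]{TW}, we
show that its nonzero elements become units in $R$.

\begin{proof}[Proof of Corollary~\ref{cor:division}]
Carry out the proof of Theorem~\ref{thm:identity} with $S=R$, and let
$\varphi:A_1(\K)\to R$ send $x$ to $P$ and $y$ to $Q$. Extend each
$\sigma_n$ linearly to $\End_\K(\K\otimes F_n)$. As in
Lemma~\ref{lem:tower}, the image of a map of rank $r$ has norm at most
$r/n^2$.

Let $f=\sum\lambda_{ij}x^iy^j\ne0$ have total degree $m$, and let
$n>m$. On $\K\otimes F_{n-m}$, the map
$f_n=\sum\lambda_{ij}X_n^iY_n^j$ is left multiplication by $f$, which
is injective. So it agrees there with an automorphism $T_n$ of
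$\K\otimes F_n$, and $\|\sigma_n(f_n)-\sigma_n(T_n)\|\leq2m/n$. Hence
$\varphi(f)=\lim\sigma_n(f_n)=\lim\sigma_n(T_n)$ is a unit by
Lemma~\ref{lem:complete}. Thus $\varphi$ extends to the quotient
division ring, and the extension is injective because $R\ne0$.
\end{proof}

\end{document}
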